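# A short proof of the stable classification of hyperelliptic Lefschetz fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endo and Kamada proved that hyperelliptic Lefschetz fibrations of genus $g\ge2$ over a closed oriented surface are classified, up to stabilization, by the numbers of singular fibres of each type and, for odd $g$, an invariant $w\in\mathbb Z/2$. We give a short proof of the full theorem. The invariant is the parity of a sum of three linking numbers. The classification follows by inverting one central element in a monoid of monodromies.

## 1. Introduction

Fix $g\ge2$. Let $\iota$ be the class of a hyperelliptic involution in the mapping class group of $\Sigma_g$, and let $\mathcal H$ be its centralizer. Let $\zeta_1,\dots,\zeta_{2g+1}\in\mathcal H$ be the right-handed Dehn twists along the standard chain of curves.

We use the definitions of [EK]. A *fibration* is a genus-$g$ Lefschetz fibration over a closed connected oriented surface $B$, with the fibre over a base point $b_0$ identified with $\Sigma_g$ so that the monodromy lies in $\mathcal H$. Each singular fibre has one critical point, of either sign, and an essential vanishing cycle. Its *type* records the sign, and whether the vanishing cycle is nonseparating or bounds a subsurface of genus $h$, where $1\le h\le g/2$.

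An *isomorphism* (an $\mathcal H$-isomorphism in [EK]) is a pair of orientation-preserving diffeomorphisms of the total spaces and of the based surfaces. They must commute with the projections and match the fibre identifications up to an element of $\mathcal H$. Fibre sums are glued by elements of $\mathcal H$.

Let $f_0$ be the fibration over $S^2$ with Hurwitz system $(\zeta_1,\dots,\zeta_{2g+1},\zeta_{2g+1},\dots,\zeta_1)^2$. Fibrations $f,f'$ are *stably isomorphic* if some fibre sums $f\#Nf_0$ and $f'\#Nf_0$, with $N\ge0$, are isomorphic. The invariant $w$ is defined in Section 3, where we also check that our definition agrees with that of [EK].

**Theorem** (Endo–Kamada [EK, Theorem 5.6]). *Two fibrations $f,f'$ of genus $g\ge2$ over $B$ are stably isomorphic if and only if they have the same number of singular fibres of each type and, when $g$ is odd, $w(f)=w(f')$.*

### Previous results

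Auroux [A] treated positive genus-two fibrations over $S^2$, using the holomorphicity theorem of Siebert and Tian. Kharlamov and Kulikov [KhK] proved a stabilization theorem for factorizations in the braid group. Auroux and Smith [AS] remarked that it yields a stabilization theorem for hyperelliptic fibrations, with a $\mathbb Z/2$ invariant which they did not define. Endo and Kamada [EK0] found a stable normal form over $S^2$ which leaves one parity undetermined for odd $g$.

The only proof of the full theorem that I know is the one in [EK]. It rests on the theory of charts, which are labelled graphs in $B$, and on the classification of monodromies by chart moves.

### What is new

The contribution is the proof, which simplifies both directions.

* **Invariance of $w$.** In [EK] this is checked move by move. The check uses the order of the Dirac braid in the spherical braid group, generators for the stabilizers of arcs and curves, and explicit chart fillings. Here all of that is replaced by one observation about linking numbers (Lemma 2), valid for both parities of $g$.
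* **Sufficiency.** In [EK] a stabilized chart is reduced to a union of standard charts. Here we make $f_0$ invertible and obtain a single formula (Lemma 6). It covers all types of singular fibre and all base surfaces.

We use only the four classical facts listed in Section 2. No result on charts or on stable equivalence is assumed.

### Sources of the ideas

The monoid and its handle relations are versions of the covering semigroups of Kulikov and Kharlamov [KuK]. That the braid relations hold in such a monoid is noted in [KhK, Lemma 1.1]. Inverting a central element is the method behind the lifting invariants of Conway–Parker, Fried–Völklein and Ellenberg–Venkatesh–Westerland for finite groups; see [W], and [S] for bases of positive genus. Identity (6) below goes back to [A, Lemma 8] in genus two, and is quoted in [EK] from earlier work of Endo. On three strands, our parity $\omega$ is the classical obstruction in Dirac's string problem [N].

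## 2. Preliminaries

Write $[a,b]=aba^{-1}b^{-1}$, and compose mapping classes so that monodromy is a homomorphism.

### Braids

Put $n=2g+2$. Let $\mathrm{Br}_n$ be the Artin braid group, with generators $s_1,\dots,s_{n-1}$ and exponent sum $\deg\colon\mathrm{Br}_n\to\mathbb Z$. Set
$$\delta=s_1\cdots s_{n-1},\qquad \delta'=s_{n-1}\cdots s_1,\qquad J=\delta\delta',\qquad D=\delta^n=(\delta')^n.$$
Both $J$ and $D$ are pure. In $J$ the first strand circles the others once, and $D$ is the full twist, or Dirac braid.

**Fact A** (Birman–Hilden [BH]). *The assignment $s_i\mapsto\zeta_i$ defines a surjection $\mathrm{Br}_n\to\mathcal H$, written $y\mapsto\bar y$, with $\bar J=\iota$. Its kernel is normally generated by $J^2$, $D$ and $[s_1,J]$.*

A *twist* is an element of $\mathcal H$ that is a right- or left-handed Dehn twist along an essential curve. The set
$$U=\{s_1^{\pm1}\}\cup\{(s_1\cdots s_{2h})^{\pm(4h+2)}:1\le h\le g/2\}$$
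has one element for each type of singular fibre.

**Fact B.** *Every twist is conjugate in $\mathcal H$ to $\bar u$, where $u\in U$ corresponds to its type.*

To recall why, take a hyperbolic metric invariant under the involution. The geodesic representative of the twisting curve is then invariant. Its image in the quotient sphere is an arc joining two branch points, or a circle with an odd number of branch points on each side. Move this image to standard position, lift the diffeomorphism, and apply the chain relation.

### Monodromies

Let $S$ be a compact connected oriented surface with one boundary circle, with finitely many interior points removed and a base point on the boundary. A *meridian* is an element of $\pi_1S$ freely homotopic to a small positive loop around a puncture. The group $\pi_1S$ has a free basis $\alpha_1,\beta_1,\dots,\alpha_k,\beta_k,\mu_1,\dots,\mu_m$ in which the $\mu_j$ are meridians and the boundary loop is
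$$\partial=\prod_{i=1}^k[\alpha_i,\beta_i]\prod_{j=1}^m\mu_j.\tag{1}$$

**Fact C** (Dehn–Nielsen–Baer; see [ZVC, §5.7]). *An isomorphism $\pi_1S\to\pi_1S'$ that preserves the boundary loop and the set of meridians is induced by a based orientation-preserving diffeomorphism.*

A *system* is a pair $(S,\rho)$, where $\rho\colon\pi_1S\to\mathcal H$ is a homomorphism sending meridians to twists. Systems up to based orientation-preserving diffeomorphism form a monoid $M$ under boundary connected sum. Boundary monodromy is a homomorphism
$$e\colon M\to\mathcal H,\qquad e(S,\rho)=\rho(\partial).$$
For $c\in\mathcal H$ and $V=(S,\rho)$, put ${}^cV=(S,c\rho c^{-1})$.

A fibration $f$ gives a system $[f]$ with $e([f])=1$: remove from $B$ the critical values and a small open disc having $b_0$ on its boundary. Fibre sums of $f$ and $f'$ correspond to the products $[f]\cdot{}^c[f']$. In this language, the classical description of Lefschetz fibrations by their monodromy reads as follows.

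**Fact D** (Kas [K], Matsumoto [M]). *For $g\ge2$, fibrations $f,f'$ are isomorphic if and only if $[f']={}^c[f]$ for some $c\in\mathcal H$.*

Let $\langle x\rangle\in M$ be the once-punctured disc with monodromy the twist $x$. Let $\langle a,b\rangle\in M$ be the one-holed torus with $\rho(\alpha_1)=a$ and $\rho(\beta_1)=b$. By (1), every system is a product of these.

**Lemma 1.** *For $V,W\in M$, $a,b\in\mathcal H$ and any twist $x$,*
$$VW={}^{e(V)}W\cdot V,\tag{2}$$
$$\langle x\rangle\langle a,b\rangle=\langle xa,b\rangle\langle bxb^{-1}\rangle,\qquad
\langle axa^{-1}\rangle\langle a,b\rangle=\langle a,xb\rangle\langle x\rangle.\tag{3}$$

*Proof.* Write $V$ and $W$ as products of the pieces above, and regard their entries, and $a,b,x$, as free variables. In each equation the entries on the two sides are bases of the same free group, and the puncture entries agree up to conjugacy and order. The boundary words also agree. This is clear for (2), and for (3) it is the pair of identities
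$$x[a,b]=[xa,b]\,bxb^{-1},\qquad axa^{-1}[a,b]=[a,xb]\,x.\tag{4}$$
Now apply Fact C. ∎

Geometrically, (2) is the Hurwitz move and (3) slides a critical value around a handle.

## 3. The invariant, and necessity

For a pure braid, let $\mathrm{lk}_{ij}$ be the linking number of strands $i$ and $j$. These numbers are additive, and conjugating by any braid permutes their indices. For a three-element set $T=\{i,j,l\}\subset\{1,\dots,n\}$, put
$$\omega_T=\mathrm{lk}_{ij}+\mathrm{lk}_{jl}+\mathrm{lk}_{il}\pmod 2.$$
In $J$ we have $\mathrm{lk}_{1j}=1$, and all other linking numbers vanish. In $D$ they all equal $1$. Hence $\omega_T(J)=0$ and $\omega_T(D)=1$ for every $T$, and the same holds for all conjugates of $J$ and $D$.

Let $K$ be the normal closure of $J$ and $D$. By Fact A, it is the kernel of $\mathrm{Br}_n\to\mathcal H/\{1,\iota\}$. We have just shown that all the $\omega_T$ restrict to the same homomorphism
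$$\omega\colon K\to\mathbb Z/2,\qquad \omega(J)=0,\quad\omega(D)=1,$$
and that $\omega$ is invariant under conjugation by $\mathrm{Br}_n$.

**Lemma 2.** *If $y,y'$ are conjugates of elements of $U$ and $y^{-1}y'\in K$, then $\omega(y^{-1}y')=0$.*

*Proof.* Elements of $K$ are pure, so $y$ and $y'$ induce the same permutation.

If this permutation is trivial, both braids are squares of pure braids, because $(s_1\cdots s_{2h})^{2h+1}$ is pure. All their linking numbers are then even.

Otherwise both are conjugates of $s_1^{\pm1}$ and exchange the same two strands. Deleting those two strands makes both $y$ and $y'$ trivial. Since $n\ge6$, some triple $T$ avoids these strands, and $\omega_T(y^{-1}y')=0$. ∎

A *lift* of a system $(S,\rho)$ is a homomorphism $\lambda\colon\pi_1S\to\mathrm{Br}_n$ that sends meridians to conjugates of elements of $U$ and satisfies $\bar\lambda=\rho$ modulo $\iota$. Call it *exact* if $\bar\lambda=\rho$. Exact lifts exist: use Facts A and B to choose the images of the free basis in (1). For a fibration $f$ and any lift $\lambda$ of $[f]$, we have $\lambda(\partial)\in K$, and we define
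$$w(f)=\omega(\lambda(\partial)).$$

**Proposition 3.** *The value $w(f)$ does not depend on the lift. It is invariant under isomorphism and additive under fibre sum.*

*Proof.* For two lifts $\lambda,\lambda'$, put $d(\gamma)=\omega(\lambda(\gamma)^{-1}\lambda'(\gamma))$. Since $\omega$ is conjugation invariant, $d\colon\pi_1S\to\mathbb Z/2$ is a homomorphism. It vanishes on commutators and, by Lemma 2, on meridians. So $d(\partial)=0$ by (1).

Lifts can be transported by diffeomorphisms and conjugated by braids without changing $\omega(\lambda(\partial))$. With Fact D this gives invariance. Lifts of two systems combine to a lift of their product, whose boundary loop is the product of the two boundary loops. This gives additivity. ∎

**Proof of necessity.** The numbers of singular fibres of each type, and $w$, are additive isomorphism invariants. Subtract the contribution of $Nf_0$ from both sides. ∎

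### Agreement with the definition of Endo and Kamada

A *chart* for $f$ (a $\mathcal C_0$-chart in [EK]) is a finite graph in $B\setminus\{b_0\}$ whose edges are oriented and labelled by the $s_i$. A transverse loop thus spells a word, and the following conditions are imposed.

* Each based loop spells its monodromy modulo $\iota$.
* The critical values are vertices. Around each of them one reads some $s_i^{\pm1}$ or an element of $U$.
* Around every other vertex one reads a braid relator, $J$ or $D$, or the inverse of one of these.

For odd $g$, Endo and Kamada define $w(f)$ as the parity of the number of $D^{\pm1}$-vertices.

**Proposition 4.** *For every chart for $f$, this parity equals our $w(f)$.*

*Proof.* Form $S$ by removing a disc that misses the chart. Reading words defines a homomorphism $\lambda$ to $\mathrm{Br}_n$ on the fundamental group of $S$ minus the $J^{\pm1}$- and $D^{\pm1}$-vertices. Write $S$ as a boundary connected sum of $S'$ and $S''$, where $S''$ is a disc containing these vertices and no critical value.

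On $\pi_1S'\cong\pi_1S$, the map $\lambda$ is a lift of $[f]$. Since $\partial S$ misses the chart, $\lambda(\partial S')\lambda(\partial S'')=1$. Finally, $\lambda(\partial S'')$ is a product of conjugates of $J^{\pm1}$ and $D^{\pm1}$, one for each such vertex. Apply $\omega$. ∎

## 4. Sufficiency

Put $F=[f_0]$. Since $e(F)=1$, relation (2) shows that $F$ is central in $M$. We may therefore form the monoid of fractions $L=M[F^{-1}]$. Its elements have the form $VF^{-N}$, and two elements $V,V'\in M$ become equal in $L$ exactly when $VF^N=V'F^N$ in $M$ for some $N\ge0$. By Fact D, **it suffices to prove that $[f]=[f']$ in $L$.**

The homomorphism $e$ extends to $L$, and (2) remains true for $V\in L$ and $W\in M$. In particular,
$$V\in L\text{ is central whenever }e(V)\in\{1,\iota\}.\tag{5}$$

**Lemma 5.** *There is a homomorphism $\phi$ from $\mathrm{Br}_n$ to the group of units of $L$ with $\phi(s_i)=\langle\zeta_i\rangle$. It satisfies $e(\phi(y))=\bar y$.*

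*Proof.* Put $t_i=\langle\zeta_i\rangle$. It occurs as a factor of $F$, and moving it to the right by (2) gives $F=Rt_i$ for some $R\in M$. Since $e(R)=\zeta_i^{-1}$, relation (2) also gives $Rt_i=t_iR$. So $t_i$ has the two-sided inverse $RF^{-1}$.

By (2) again, $t_it_j=t_jt_i$ for $|i-j|\ge2$. Likewise $(t_it_{i+1})t_i=t_{i+1}(t_it_{i+1})$, because $\zeta_i\zeta_{i+1}$ conjugates $\zeta_i$ to $\zeta_{i+1}$. These are the defining relations of $\mathrm{Br}_n$. The last assertion holds on generators. ∎

For $u\in U$, put $C_u=\langle\bar u\rangle\phi(u)^{-1}$. By (5), the $C_u$ and the trivial handle $\langle1,1\rangle$ are central in $L$.

**Lemma 6.** *Let $f$ have base of genus $k$ and $m_u$ singular fibres of type $u$, and let $\lambda$ be an exact lift of $[f]$. Then, in $L$,*
$$[f]=\langle1,1\rangle^k\cdot\prod_{u\in U}C_u^{m_u}\cdot\phi(\lambda(\partial)).$$

*Proof.* We treat the factors in (1) one at a time.

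*Punctures.* If $y=zuz^{-1}$ with $u\in U$, then (2) gives
$$\langle\bar y\rangle=\phi(z)\langle\bar u\rangle\phi(z)^{-1}=C_u\,\phi(y).$$
Since $C_{s_1}=1$, we have $\langle\bar y\rangle=\phi(y)$ whenever $y$ is conjugate to some $s_i$.

*Handles.* For braids $y,z$, the element
$$H(y,z)=\langle\bar y,\bar z\rangle\,\phi([y,z])^{-1}$$
is central by (5). With $x=\zeta_i$, $a=\bar y$ and $b=\bar z$, the relations (3) become
$$\begin{aligned}
H(y,z)\,\phi\big(s_i[y,z]\big)&=H(s_iy,z)\,\phi\big([s_iy,z]\,zs_iz^{-1}\big),\\
H(y,z)\,\phi\big(ys_iy^{-1}[y,z]\big)&=H(y,s_iz)\,\phi\big([y,s_iz]\,s_i\big).
\end{aligned}$$
In each line the two braids are equal by (4), and their images are units. Cancelling gives $H(s_iy,z)=H(y,z)=H(y,s_iz)$. The $s_i$ generate $\mathrm{Br}_n$, so $H$ is constant, and
$$\langle\bar y,\bar z\rangle=\langle1,1\rangle\,\phi([y,z]).$$

Multiply these formulas in the order given by (1), and collect the central factors. ∎

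**Proof of sufficiency.** Suppose $f,f'$ satisfy the conditions of the Theorem. Choose exact lifts $\lambda,\lambda'$ and put $y=\lambda(\partial)^{-1}\lambda'(\partial)$. By Lemma 6, we need only show that $\phi(y)=1$.

By (5), $\phi(J)$ and $\phi(D)$ are central. The units $\phi(\delta)$ and $\phi(\delta')$ commute, because their product $\phi(J)$ is central. Hence
$$\phi(D)^2=\phi(\delta)^n\phi(\delta')^n=\phi(J)^n.\tag{6}$$

Since $\bar y=1$, Fact A expresses $y$ as a product of conjugates of $J^{\pm2}$, $D^{\pm1}$ and $[s_1,J]^{\pm1}$. Let $p$ and $q$ be the signed numbers of factors of the first two kinds. Then
$$\phi(y)=\phi(J)^{2p}\phi(D)^q,\qquad \deg y=(n-1)(4p+nq),\qquad \omega(y)\equiv q\pmod 2.$$

By (1), $\deg\lambda(\partial)=\sum_u m_u\deg u$. The two fibrations have the same numbers $m_u$, so $\deg y=0$, that is,
$$2p=-(g+1)q.$$
If $g$ is even, this equation forces $q$ to be even. If $g$ is odd, $q$ is even because $\omega(y)=w(f')-w(f)=0$. In either case $q=2r$ and $2p=-nr$ for some integer $r$. By (6),
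$$\phi(y)=\big(\phi(J)^{-n}\phi(D)^2\big)^r=1.$$
This completes the proof of the Theorem. ∎

## 5. Remarks

**Other stabilizers.** We used only that $e(F)=1$ and that every $\langle\zeta_i\rangle$ occurs as a factor of $F$. The Theorem therefore holds with $f_0$ replaced by any fibration having such a factorization. This includes the extension in [EK, Remark 5.7], and $f_0$ need not be positive, irreducible, or over the sphere.

**Gluing maps.** In the notation of Lemma 5, ${}^{\zeta_i}F={}^{\zeta_i}R\cdot t_i=t_iR=F$ in $M$. So $F$ is fixed by $\mathcal H$, and the isomorphism class of $f\#Nf_0$ does not depend on the gluing maps.

**The condition on $w$ is needed.** For odd $g$, the Hurwitz systems $(\zeta_1,\dots,\zeta_{2g+1})^{2g+2}$ and $(\zeta_1,\dots,\zeta_{2g+1},\zeta_{2g+1},\dots,\zeta_1)^{g+1}$ have the same number of twists, all positive and nonseparating. Their obvious lifts have $\lambda(\partial)=D$ and $\lambda(\partial)=J^{g+1}$, so $w=1$ and $w=0$ respectively. This recovers the pair in [EK, Example 6.3].
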